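\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rt}{\widetilde{\rho}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\title{Strong equivalence of ensembles for a model\\ with two kinds of Bose condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Bose gas of Bru and Zagrebnov, which has a repulsion $g_k$ inside each momentum mode. Bru, Nachtergaele and Zagrebnov computed its grand-canonical generating functional. Above the critical density they left the canonical one open, but asserted that the two differ. We prove that they coincide: at every density the two Gibbs states become locally indistinguishable in norm. This follows from a necessary and sufficient condition for strong equivalence, valid for arbitrary volume-dependent couplings $g_k\ge0$, arbitrary rectangular boxes and all dimensions. For couplings that are small compared with the volume $V$ we find the form of every limiting generating functional in both ensembles. In cubes with $g_k=g(V)$ for $k\ne0$, equivalence above the critical density holds exactly when $Vg(V)\to\infty$. For fixed $g$ in three dimensions we compute the leading term of the difference between the two functionals, which is of order $V^{-3/5}$.
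\end{abstract}

\section{Introduction and setup of the problem}

For the Perfect Bose Gas (PBG) in cubes, Bose-Einstein (BE) condensation destroys the \emph{strong} equivalence of ensembles: above the critical density the canonical and grand-canonical Gibbs states have different thermodynamic limits \cite{AW,Cannon,LP}. The two states are related by the \emph{Kac measure}, the grand-canonical law of the particle density, which in this case does not concentrate. Condensation does not always have this effect. An interaction can restore the equivalence \cite{ZP,Bru}, and the Kac measure of the PBG itself concentrates in sufficiently elongated boxes \cite{BL,PZ}. Here we decide when strong equivalence holds for a class of interacting gases. It contains the model of Bru and Zagrebnov \cite{BZ}, whose Gibbs states were studied by Bru, Nachtergaele and Zagrebnov \cite{BNZ}.

Let $\Lambda\subset\mathbb{R}^d$, $d\ge1$, be a rectangular box of volume $V$, centered at the origin, with periodic boundary conditions and dual lattice $\Lambda^*$. Limits are taken along any given sequence of boxes all of whose sides tend to infinity. Let $a_k$ annihilate a boson in the state $\psi_k(x)=V^{-1/2}e^{ikx}$, and put $N_k=a_k^*a_k$, $N=\sum_kN_k$. In units with $\hbar^2/2m=1$ the Hamiltonian is
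\begin{equation}\label{H}
H_\Lambda=\sum_{k\in\Lambda^*}\Bigl\{\varepsilon_kN_k+\frac{g_k}{2V}N_k(N_k-1)\Bigr\},\qquad \varepsilon_k=k^2\ \text{ for }k\ne0 .
\end{equation}
Here $\varepsilon_0\in\mathbb{R}$ is fixed, and the couplings $g_k=g_k(\Lambda)\ge0$ are \emph{arbitrary} unless we say otherwise. The model $H^I_\Lambda$ of \cite{BZ,BNZ} has fixed $\varepsilon_0<0$, $g_0>0$, and $0<g_-\le g_k\le g_+$ for $k\ne0$. The truncated model $H^0_\Lambda$ has instead $g_k=0$ for $k\ne0$.

Fix an inverse temperature $\beta>0$ and a density $\rho>0$. The grand-canonical state exists for $\mu<\inf\{\varepsilon_k:g_k=0\}$, and on this interval its density increases continuously from $0$ to $\infty$. Let $\mu_\Lambda$ be the chemical potential giving density $\rho$, and $\omega_\Lambda$ the corresponding state. Let $\omega_{\Lambda,n}$ be the canonical state with $n$ particles, and $\omega_{\Lambda,\can}$ the one with $n=n_\Lambda\equiv[\rho V]$. The \emph{generating functionals} are
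\[
\E_\Lambda(h)=\omega_\Lambda(W(h)),\qquad \E_{\Lambda,\can}(h)=\omega_{\Lambda,\can}(W(h)),\qquad W(h)=e^{i(a(h)+a^*(h))/\sqrt2},
\]
for $h\in\mathcal{D}=C_0^\infty(\mathbb{R}^d)$ and $\Lambda\supset\operatorname{supp}h$. \emph{Strong equivalence} means that $\E_\Lambda(h)-\E_{\Lambda,\can}(h)\to0$ for every $h\in\mathcal{D}$. We write $\widehat h_k=\int e^{-ikx}h(x)\,dx$, and always $t=|\widehat h_0|^2/2$. For $\mu\le0$ put
\[
\rho^P(\mu)=\int\frac{(2\pi)^{-d}\,dk}{e^{\beta(k^2-\mu)}-1},\qquad
G(\mu;h)=\exp\Bigl\{-\frac14\|h\|^2-\frac12\int\frac{|\widehat h_k|^2\,(2\pi)^{-d}\,dk}{e^{\beta(k^2-\mu)}-1}\Bigr\}.
\]
When $g_0>0$ is fixed we also put $\rho_0(\mu)=(\mu-\varepsilon_0)_+/g_0$ and
\[
\rho_c=\rho^P(0)+\rho_0(0),\qquad \rt=(\rho-\rho_c)_+,\qquad
\E^I(\mu;h)=J_0\bigl(2\sqrt{t\rho_0(\mu)}\bigr)\,G(\mu;h),
\]
where $J_0$ is the Bessel function; $\rho_c$ is finite exactly when $d\ge3$. We denote by $\mu(\rho)$ the negative root of $\rho^P(\mu)+\rho_0(\mu)=\rho$ if $\rho<\rho_c$, and set $\mu(\rho)=0$ otherwise.

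The earlier work on $H^I_\Lambda$, all of it in cubes, is as follows.
\begin{itemize}
\item The zero mode holds a \emph{non-conventional} condensate of density $\rho_0(\mu(\rho))$. For $\rho>\rho_c$ there is also a \emph{conventional} condensate of density $\rt$. It is of type III in the classification of \cite{BLP}: no mode $k\ne0$ is macroscopically occupied \cite{BZ}.
\item For $\rho<\rho_c$ both functionals tend to $\E^I(\mu(\rho);h)$ \cite[Section 3]{BNZ}. For $\rho\ge\rho_c$ and constant $g_k=g>0$, the grand-canonical one tends to $\E^I(0;h)e^{-t\rt}$ \cite[Section 4]{BNZ}.
\item For $\rho>\rho_c$ the main conclusion of \cite{BNZ} is that strong equivalence fails, whatever the type of the conventional condensate. The canonical functional is not computed there. For both $H^I_\Lambda$ and $H^0_\Lambda$ the formula
\begin{equation}\label{hyp}
\lim_\Lambda\E_{\Lambda,\can}(h)\stackrel{?}{=}\E^I(0;h)\,J_0\bigl(2\sqrt{t\rt}\,\bigr)
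\end{equation}
is put forward as an open hypothesis \cite[Section 5.2]{BNZ}.
\end{itemize}

Our main result, Theorem \ref{criterion}, is that for arbitrary couplings and boxes
\begin{equation}\label{Theta}
\text{strong equivalence holds}\quad\Longleftrightarrow\quad
\Theta_\Lambda\equiv V\min_{k\in\Lambda^*}\bigl\{(\varepsilon_k-\mu_\Lambda)_++g_k\bigr\}\to\infty ,
\end{equation}
and that it then holds in the norm of every local algebra. In particular $H^I_\Lambda$ satisfies strong equivalence at \emph{all} densities. We confirm the grand-canonical formula of \cite{BNZ}, extend it to all boxes and to non-constant couplings, and show that it is also the canonical formula (Theorem \ref{typeIII}). The hypothesis (\ref{hyp}) turns out to be false for both $H^I_\Lambda$ and $H^0_\Lambda$.

Two remarks place these results. First, non-equivalence was inferred in \cite{BNZ} from the constancy of the free-energy density on $[\rho_c,\infty)$. This shows only that deviations of the density are not exponentially unlikely in $V$. Their probability may still vanish. For $H^I_\Lambda$ it does, because the condensate is spread over many independent modes whose fluctuations average out.

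Second, monotonicity in the particle number has been used before to compare ensembles. For the PBG, monotonicity of one-mode canonical expectations is due to S\"ut\H{o} \cite{Suto} and to Pul\'e and Zagrebnov \cite{PZ}. The latter combined it with a degenerate Kac measure to find the canonical laws of the occupation numbers in elongated boxes, and Deuchert, Seiringer and Yngvason \cite[Appendix A]{DSY} used it for quantitative comparisons. We use the multivariate version, Efron's theorem \cite{Efron}, which is also the basis of the conditioning principle of Cator and Ferrari \cite{CF}. Local quantum observables are not monotone functions of the occupation numbers. We reach them by bounding the effect of one additional particle, and we prove necessity in (\ref{Theta}) by analytic continuation of the generating functionals.

Section \ref{S2} expresses the functionals through occupation numbers. Section \ref{S3} proves (\ref{Theta}). In Section \ref{S4} we compute the limiting functionals, and Section \ref{S5} contains concluding remarks. One-mode estimates and the proof of the sharp rate are in Appendix \ref{App}. Constants $C,c>0$ do not depend on $\Lambda$ or $k$, but may depend on $h$.

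\section{Generating functionals}\label{S2}

Both Gibbs states are diagonal in the basis $\Psi_\nu$, where $\nu=(\nu_k)_{k\in\Lambda^*}$ runs over configurations of occupation numbers with $|\nu|=\sum_k\nu_k<\infty$. Let $P$ be the law of $\nu$ in the state $\omega_\Lambda$, and $\av{\cdot}$ its expectation. Under $P$ the $N_k$ are independent, with
\begin{equation}\label{ratio}
\frac{P(N_k=j+1)}{P(N_k=j)}=e^{-\alpha_k-u_kj},\qquad \alpha_k=\beta(\varepsilon_k-\mu_\Lambda),\quad u_k=\frac{\beta g_k}{V}.
\end{equation}
The state $\omega_{\Lambda,n}$ corresponds to the conditional expectation $\av{\cdot}_n=\av{\,\cdot\mid N=n}$. Let $m_k$ and $\sigma_k^2$ be the mean and variance of $N_k$ under $P$. Thus $\sum_km_k=\rho V$, and $\sigma^2\equiv\sum_k\sigma_k^2$ is the variance of $N$. By Lemma \ref{onemode},
\begin{gather}
\Bigl\langle\binom{N_k}{l}\Bigr\rangle\le m_k^l\quad(l\ge1),\qquad \sigma_k^2\le m_k(m_k+1),\label{fact}\\
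\frac{g_km_k}{V}\ge\mu_\Lambda-\varepsilon_k,\qquad m_k\le\frac1{e^{\alpha_k}-1}\le\frac1{\alpha_k}\ \text{ if }\alpha_k>0,\label{mean}\\
\Bigl\langle\Bigl|N_k-\frac{V(\mu_\Lambda-\varepsilon_k)_+}{g_k}\Bigr|^4\Bigr\rangle^{1/4}\le C\Bigl(1+\sqrt{V/g_k}\Bigr)\ \text{ if }g_k>0.\label{conc}
\end{gather}

Put $\xi_k=|\widehat h_k|^2/2V$, so that $\xi_k\le\|h\|_1^2/2V$ and $\sum_k\xi_k=\|h\|^2/2$. As in \cite[Section 3]{BNZ}, normal ordering gives
\begin{equation}\label{F}
F_h(\nu)\equiv(\Psi_\nu,W(h)\Psi_\nu)=\prod_k\ell_{\nu_k}(\xi_k),\qquad \ell_j(x)=e^{-x/2}L_j(x),
\end{equation}
where $L_j(x)=\sum_l\binom jl(-x)^l/l!$ is the Laguerre polynomial. Hence $\E_\Lambda(h)=\av{F_h}$ and $\E_{\Lambda,\can}(h)=\av{F_h}_{n_\Lambda}$.

For $x\ge0$ we have $|\ell_j(x)|\le1$, since this is a matrix element of a unitary operator. Summing the three-term recurrence gives $(j+1)(\ell_{j+1}-\ell_j)=-x\sum_{i\le j}\ell_i$. From this one obtains, in turn,
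\begin{equation}\label{lag}
|\ell_{j+1}-\ell_j|\le x,\qquad |\ell_{j+1}-e^{-x}\ell_j|\le(j+\tfrac12)x^2,\qquad |\ell_j-e^{-(j+1/2)x}|\le\tfrac12j^2x^2 .
\end{equation}
The power series shows that
\begin{equation}\label{bessel}
L_j(z/V)\to J_0(2\sqrt{yz})\quad\text{as }V\to\infty,\ j/V\to y,
\end{equation}
locally uniformly in $y\ge0$ and $z\in\mathbb{C}$.

A function of $\nu$ is called \emph{increasing} if it is non-decreasing in each $\nu_k$. We shall use the following result; see \cite{CF} for a proof in this discrete form.

\begin{proposition}[Efron \cite{Efron}]\label{efron}
Let $Y_1,\dots,Y_r$ be independent variables on $\{0,1,\dots\}$ whose probability mass functions $p_i>0$ have non-increasing ratios $p_i(j+1)/p_i(j)$. If $\Phi$ is increasing, then the conditional expectation of $\Phi(Y_1,\dots,Y_r)$ given $\sum_iY_i=n$ is non-decreasing in $n$.
\end{proposition}

By (\ref{ratio}) this applies to any finite set of modes. Let this set increase to $\Lambda^*$. Dominated convergence shows that \emph{$\av{\Phi}_n$ is non-decreasing in $n$ for every increasing $\Phi$ that is bounded on each set $\{|\nu|=n\}$}.

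\section{Gibbs states and strong equivalence of ensembles}\label{S3}

For a bounded open set $\Delta\subset\Lambda$, the Fock space over $L^2(\Lambda)$ is the tensor product of those over $L^2(\Delta)$ and $L^2(\Lambda\setminus\Delta)$. Let $\mathcal{A}_\Delta$ be the algebra of all bounded operators on the first factor, and $\|\cdot\|_\Delta$ the norm of a functional restricted to $\mathcal{A}_\Delta$. For the difference of two states this is the trace norm of the difference of their reduced density matrices. We write $\nu+e_k$ for $\nu$ with one particle added in the mode $k$.

\begin{lemma}\label{add}
Let $A\in\mathcal{A}_\Delta$ with $\|A\|\le1$, and put $A(\nu)=(\Psi_\nu,A\Psi_\nu)$ and $v=|\Delta|/V$. Then for all $\nu$ and $k$,
\[
|A(\nu+e_k)-A(\nu)|\le6v(1+v|\nu|).
\]
\end{lemma}

\pf Let $j=\nu_k$. Let $\Psi_i$ be the basis vector obtained by replacing $\nu_k$ with $i$, and $A_i=(\Psi_i,A\Psi_i)$. We may compress $A$ to the subspace with at most $|\nu|+1$ particles in $\Delta$. This changes none of $A_0,\dots,A_{j+1}$, and the commutators below are then defined on finite-particle vectors. Expanding,
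\[
Q_i\equiv(\Psi_i,[[a_k,A],a_k^*]\Psi_i)=(i+1)(A_{i+1}-A_i)-i(A_i-A_{i-1}).
\]
Hence $A_{j+1}-A_j$ is the average of $Q_0,\dots,Q_j$.

Put $b=a(f)$ for the unit vector $f=v^{-1/2}1_\Delta\psi_k$. Since $a_k-\sqrt v\,b$ acts on the second tensor factor, $[[a_k,A],a_k^*]=v\,[[b,A],b^*]$. Therefore
\[
|Q_i|\le v\bigl(\|b^*\Psi_i\|^2+\|b\Psi_i\|^2+\|bb^*\Psi_i\|+\|b^*b\Psi_i\|\bigr)\le v\bigl(2+4\|b^*b\Psi_i\|\bigr).
\]
Now $b=\sum_q\overline{f_q}a_q$, where $f_q=(\psi_q,f)$ satisfies $|f_q|^2\le v$. Distinct terms in the expansions of $b\Psi_i$ and $b^2\Psi_i$ are orthogonal. So for $i\le j$ and $y=v|\nu|$ we get $\|b\Psi_i\|^2\le y$ and $\|b^2\Psi_i\|^2\le2y^2$. Thus $\|b^*b\Psi_i\|^2\le2y^2+y$, and $2+4\sqrt{2y^2+y}\le6(1+y)$ finishes the proof. \done

\begin{theorem}\label{compare}
For arbitrary $g_k\ge0$, every box and all $n,n'$,
\begin{equation}\label{lip}
|\omega_{\Lambda,n}(W(h))-\omega_{\Lambda,n'}(W(h))|\le\frac{\|h\|_1^2}{2}\,\frac{|n-n'|}{V}.
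\end{equation}
Moreover, with $w=(\sigma+1)/V$,
\begin{equation}\label{norm}
\|\omega_\Lambda-\omega_{\Lambda,\can}\|_\Delta\le6|\Delta|\,w\,\bigl(1+|\Delta|(\rho+w)\bigr).
\end{equation}
\end{theorem}

\pf Suppose that $\Phi$ is real and bounded, with $|\Phi(\nu+e_k)-\Phi(\nu)|\le c(|\nu|)$ for all $\nu,k$. Both functions $\sum_{i<|\nu|}c(i)\pm\Phi(\nu)$ are increasing. By Proposition \ref{efron},
\[
|\av{\Phi}_{n+1}-\av{\Phi}_n|\le c(n).
\]
The same holds for complex $\Phi$, by considering $\operatorname{Re}(e^{i\phi}\Phi)$. For $\Phi=F_h$, (\ref{F}) and (\ref{lag}) allow $c=\|h\|_1^2/2V$, which gives (\ref{lip}). For $\Phi(\nu)=A(\nu)$, Lemma \ref{add} gives
\[
|\omega_{\Lambda,n}(A)-\omega_{\Lambda,\can}(A)|\le6v|n-n_\Lambda|\bigl(1+vn_\Lambda+v|n-n_\Lambda|\bigr).
\]
Average over $n$ with the weights $P(N=n)$, and use $\av{(N-n_\Lambda)^2}\le w^2V^2$. \done

\begin{theorem}\label{criterion}
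Let $d\ge1$, $\rho>0$, $\varepsilon_0\in\mathbb{R}$, and let the boxes and the couplings $g_k(\Lambda)\ge0$ be arbitrary. The following are equivalent:
\begin{itemize}
\item[(i)] $\E_\Lambda(h)-\E_{\Lambda,\can}(h)\to0$ for every $h\in\mathcal{D}$;
\item[(ii)] $\|\omega_\Lambda-\omega_{\Lambda,\can}\|_\Delta\to0$ for every bounded open $\Delta$;
\item[(iii)] the Kac measure, i.e.\ the law of $N/V$ under $P$, converges weakly to $\delta_\rho$;
\item[(iv)] $\sigma=o(V)$;
\item[(v)] $\Theta_\Lambda\to\infty$, with $\Theta_\Lambda$ as in (\ref{Theta}).
\end{itemize}
\end{theorem}

\pf We have (iv)$\Rightarrow$(ii)$\Rightarrow$(i) by (\ref{norm}), and (iv)$\Rightarrow$(iii)$\Rightarrow$(i) by Chebyshev's inequality, (\ref{lip}) and $|F_h|\le1$.

\smallskip
(v)$\Rightarrow$(iv). By (\ref{fact}), $\sigma_k^2\le m_k(1+\sigma_k)$; consider separately $m_k\le\sigma_k$ and $m_k>\sigma_k$. Hence
\begin{equation}\label{var}
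\sigma^2\le\rho V\bigl(1+\max_k\sigma_k\bigr).
\end{equation}
For each $k$, one of $\varepsilon_k-\mu_\Lambda$ and $g_k$ is at least $\Theta_\Lambda/2V$. In the first case $\sigma_k\le1+CV/\Theta_\Lambda$ by (\ref{fact}) and (\ref{mean}). In the second, $\sigma_k\le C(1+V/\sqrt{\Theta_\Lambda})$ by (\ref{conc}). So $\max_k\sigma_k=o(V)$, and (\ref{var}) gives (iv).

\smallskip
(i)$\Rightarrow$(v). Assume (i), and suppose that $\Theta_\Lambda\le K$ along a subsequence. Let $q=q_\Lambda$ attain the minimum in (\ref{Theta}).

$1^\circ$. \emph{The mode $q$ has macroscopic fluctuations.} For an integer $M\ge1$ and $j<2M$, the ratio (\ref{ratio}) for $k=q$ is at least $\exp\{-\beta K(1+2M/V)/V\}$. Multiplying $M$ consecutive ratios and summing gives
\[
P(N_q\ge M)\ge e^{-\beta K(1+2M/V)M/V}\,P(N_q<M).
\]
Consequently $c(y)\equiv\liminf_\Lambda P(N_q\ge yV)>0$ for every $y>0$. Fix $y>\rho$ with $\rho/y\le c(\rho)/2$. By Markov's inequality,
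\begin{equation}\label{window}
\liminf_\Lambda P(n_\Lambda\le N\le yV)\ge c(\rho)/2 .
\end{equation}

$2^\circ$. \emph{A test function detects this mode.} If $\varepsilon_k\le\mu_\Lambda$, then $P(N_k=1)\ge P(N_k=0)$, so $m_k\ge1/2$. There are thus at most $2\rho V$ such modes, which bounds $\mu_\Lambda$ from above. Since $\varepsilon_q\le\mu_\Lambda+K/V$, the $q_\Lambda$ stay in a fixed ball. Choose $h\in\mathcal{D}$ with $|\widehat h_k|\ge1$ on this ball. Along a further subsequence $V\xi_q\to\xi\in(0,\infty)$.

$3^\circ$. \emph{Analytic continuation.} Define
\[
\Xi(z)=\Bigl\langle\prod_kL_{N_k}(z\xi_k)\Bigr\rangle,\qquad \Xi_\can(z)=\Bigl\langle\prod_kL_{N_k}(z\xi_k)\Bigr\rangle_{n_\Lambda}.
\]
We have $|L_j(z)|\le L_j(-|z|)\le e^{j|z|}$, and $\av{L_{N_k}(-|z|)}\le e^{m_k|z|}$ by (\ref{fact}). So both functions are entire and bounded in modulus by $\exp(|z|\rho\|h\|_1^2/2)$. For $z>0$ their difference tends to zero, by (i) applied to $\sqrt z\,h$. By Vitali's theorem it tends to zero for every $z\in\mathbb{C}$.

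$4^\circ$. Take $z=-\tau<0$. The function $\Phi(\nu)=\prod_kL_{\nu_k}(-\tau\xi_k)\ge1$ is increasing. Put $\Pi=\prod_{k\ne q}\av{L_{N_k}(-\tau\xi_k)}$. By Proposition \ref{efron} and independence,
\begin{align*}
\Xi_\can(-\tau)\,P(n_\Lambda\le N\le yV)&\le\av{\Phi\,1_{\{N\le yV\}}}\le L_{[yV]}(-\tau\xi_q)\,\Pi,\\
\Xi(-\tau)&\ge P(N_q\ge4yV)\,L_{[4yV]}(-\tau\xi_q)\,\Pi .
\end{align*}
With (\ref{bessel}), (\ref{window}) and $I_0(x)=J_0(ix)$ this yields
\[
\limsup_\Lambda\frac{\Xi_\can(-\tau)}{\Xi(-\tau)}\le\frac{2}{c(\rho)\,c(4y)}\;\frac{I_0(2\sqrt{y\tau\xi})}{I_0(4\sqrt{y\tau\xi})}.
\]
For large $\tau$ the right side is less than $1/2$. As $\Xi(-\tau)\ge1$, this contradicts $3^\circ$. \done

\begin{corollary}\label{cor}
If $V\inf_kg_k\to\infty$, then strong equivalence holds at every density. If $\inf_kg_k$ is bounded away from zero, as it is for $H^I_\Lambda$, then
\[
\|\omega_\Lambda-\omega_{\Lambda,\can}\|_\Delta\le C_\Delta V^{-1/4}.
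\]
\end{corollary}

\pf The first statement follows from (v). In the second case $\sigma_k\le CV^{1/2}$ by (\ref{conc}), so $\sigma\le CV^{3/4}$ by (\ref{var}). Apply (\ref{norm}). \done

\section{Gibbs states and conventional condensation}\label{S4}

Throughout this section we assume that
\begin{equation}\label{small}
\sup_kg_k=o(V).
\end{equation}
We first find the form of all limit points of the two functionals, passing to subsequences when needed.

$1^\circ$. \emph{The thermal cloud.} By (\ref{mean}), $\mu_\Lambda$ is bounded below, since otherwise the density would tend to zero along a subsequence. Also $\limsup\mu_\Lambda\le0$. Indeed, if $\mu_\Lambda\ge2\delta>0$, then (\ref{mean}) gives $m_k\ge\delta V/\sup_qg_q\to\infty$ for each of the at least $cV$ modes with $0<k^2\le\delta$, which is impossible. So we may assume $\mu_\Lambda\to\mu\le0$.

For $|k|\ge\delta$ and large $\Lambda$, the $\alpha_k$ are bounded away from zero and $u_k\to0$ uniformly. Hence $m_k-(e^{\beta(k^2-\mu)}-1)^{-1}\to0$ uniformly there, and $m_k\le C_\delta e^{-\beta k^2/2}$ by (\ref{mean}). We pass to the limit in the Riemann sums, let $\delta\to0$, and use $\sum_km_k=\rho V$. This gives the weak convergence of finite measures
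\begin{equation}\label{cloud}
\frac1V\sum_km_k\delta_k\ \longrightarrow\ \frac{(2\pi)^{-d}\,dk}{e^{\beta(k^2-\mu)}-1}+\bigl(\rho-\rho^P(\mu)\bigr)\delta_0 .
\end{equation}
In particular $\rho^P(\mu)\le\rho$.

$2^\circ$. \emph{The macroscopic modes.} Enumerate $\Lambda^*$ as $k_1,k_2,\dots$ in order of decreasing $m_k$, so that $m_{k_j}\le\rho V/j$. By a diagonal argument we may assume that for each $j$
\[
m_{k_j}/V\to r_j,\qquad V\alpha_{k_j}\to\bar\alpha_j\in[-\infty,\infty],\qquad V^2u_{k_j}\to\bar u_j\in[0,\infty].
\]
If $\bar\alpha_j=+\infty$ or $\bar u_j=\infty$, then $\sigma_{k_j}=o(V)$ by (\ref{fact})--(\ref{conc}), and $N_{k_j}/V$ tends to the constant $r_j$. Otherwise $\bar\alpha_j\ge-\rho\bar u_j$ is finite by (\ref{mean}). Then (\ref{ratio}) shows that $P(N_{k_j}=[xV])/P(N_{k_j}=0)$ converges, locally uniformly in $x\ge0$, to
\begin{equation}\label{density}
e^{-\bar\alpha_jx-\bar u_jx^2/2}.
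\end{equation}
The bound $P(N_{k_j}>xV)\le\rho/x$ forces this function to be integrable, and after normalization it is the density of the limiting law of $N_{k_j}/V$.

In either case $N_{k_j}/V$ converges in law to a variable $X_j$. We take the $X_j$ independent, and write $\mathsf{E}$, $\mathsf{P}$ for their expectation and law. By (\ref{fact}), $\mathsf{E}X_j=r_j$. If $r_j>0$, then $k_j\to0$ by $1^\circ$. Hence, by (\ref{cloud}),
\[
D\equiv\rho-\rho^P(\mu)-\sum_jr_j\ge0 .
\]
This is the density of the non-extensive part of the condensate. Put $S=\sum_j(X_j-r_j)$.

$3^\circ$. \emph{A joint limit law.} We claim that under $P$
\begin{equation}\label{joint}
\Bigl(F_h,\ \frac NV-\rho\Bigr)\ \longrightarrow\ \Bigl(G(\mu;h)\,e^{-tD}\prod_jJ_0\bigl(2\sqrt{tX_j}\bigr),\ S\Bigr)\quad\text{in law.}
\end{equation}
The product converges because $\sum_jX_j<\infty$ almost surely. Fix $J$. For $j\le J$ we have $\xi_{k_j}N_{k_j}\to tX_j$, both when $r_j>0$ and when $r_j=0$. So the first $J$ factors of (\ref{F}) converge by (\ref{bessel}). For the other modes,
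\[
\frac1{V^2}\sum_{j>J}m_{k_j}(m_{k_j}+1)\le\epsilon_J\equiv\rho\Bigl(\frac\rho J+\frac1V\Bigr).
\]
Let $Y_J=\sum_{j>J}(N_{k_j}+\frac12)\xi_{k_j}$. By (\ref{lag}) and (\ref{fact}), the product of the factors with $j>J$ differs from $e^{-Y_J}$ by at most $C\epsilon_J$ in $L^1(P)$. The variances of $Y_J$ and of $\sum_{j>J}N_{k_j}/V$ are also at most $C\epsilon_J$. Finally (\ref{cloud}) gives
\[
\av{Y_J}\to-\ln G(\mu;h)+t\Bigl(\rho-\rho^P(\mu)-\sum_{j\le J}r_j\Bigr).
\]
Taking the limit first in $\Lambda$ and then in $J$ proves (\ref{joint}).

$4^\circ$. \emph{The canonical ensemble.} Let $\eta>0$. Each $r_j$ lies in the support of $X_j$, and the tail of the series $S$ tends to zero in $L^1$. By independence, $\mathsf{P}(|S|<\eta)>0$. Also $\mathsf{P}(|S|=\eta)=0$, since $S$ either vanishes or has a density. By (\ref{lip}),
\[
\Bigl|\E_{\Lambda,\can}(h)-\bigl\langle F_h\bigm||N/V-\rho|<\eta\bigr\rangle\Bigr|\le\tfrac12\|h\|_1^2\,(\eta+1/V),
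\]
and the conditional expectation converges by (\ref{joint}). As $\eta$ is arbitrary, $\E_{\Lambda,\can}(h)$ converges, and its limit is obtained by letting $\eta\to0$ after the limit in $\Lambda$.

We have proved the following.

\begin{theorem}\label{limits}
Assume (\ref{small}). Every sequence of boxes has a subsequence along which, for all $h\in\mathcal{D}$,
\begin{align}
\lim_\Lambda\E_\Lambda(h)&=G(\mu;h)\,e^{-tD}\prod_j\mathsf{E}J_0\bigl(2\sqrt{tX_j}\bigr),\label{gc}\\
\lim_\Lambda\E_{\Lambda,\can}(h)&=G(\mu;h)\,e^{-tD}\lim_{\eta\to0}\mathsf{E}\Bigl[\prod_jJ_0\bigl(2\sqrt{tX_j}\bigr)\Bigm||S|<\eta\Bigr],\label{canlim}
\end{align}
and the Kac measure converges to the law of $\rho+S$. Here $\mu$, $D$, $X_j$ and $S$ are as in $1^\circ$ and $2^\circ$. Each $X_j$ is either constant or has a density proportional to (\ref{density}) on $(0,\infty)$.
\end{theorem}

From now on $g_0>0$ is fixed. The next theorem covers $H^I_\Lambda$.

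\begin{theorem}\label{typeIII}
Assume (\ref{small}), with $d\ge1$ and arbitrary boxes. Then $\mu_\Lambda\to\mu(\rho)$ and
\begin{equation}\label{gen}
\lim_{\delta\to0}\lim_\Lambda\frac1V\sum_{0<|k|<\delta}m_k=\rt .
\end{equation}
If in addition $\max_{k\ne0}m_k=o(V)$, then for all $h\in\mathcal{D}$
\begin{equation}\label{main}
\lim_\Lambda\E_{\Lambda,\can}(h)=\lim_\Lambda\E_\Lambda(h)=\E^I(\mu(\rho);h)\,e^{-t\rt}.
\end{equation}
The additional condition holds for $\rho\le\rho_c$. It holds for every $\rho$ if $g_k\ge g_->0$ for all $k\ne0$.
\end{theorem}

\pf Consider any subsequence as in Theorem \ref{limits}. By (\ref{conc}), $N_0/V\to\rho_0(\mu)$ in $L^2(P)$. By (\ref{cloud}), the left side of (\ref{gen}) then equals $\rho-\rho^P(\mu)-\rho_0(\mu)\ge0$. If $\mu<0$, the $m_k$ with $k\ne0$ are bounded, so this quantity vanishes and $\rho<\rho_c$. If $\mu=0$, it equals $\rho-\rho_c$, so $\rho\ge\rho_c$. In both cases $\mu=\mu(\rho)$, and (\ref{gen}) holds.

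Under the additional condition, only the zero mode can give a non-zero $X_j$, namely the constant $\rho_0(\mu)$. So $S=0$ and $D=\rt$, and (\ref{gc}), (\ref{canlim}) reduce to (\ref{main}). The limit does not depend on the subsequence.

For $\rho\le\rho_c$ the condition follows from (\ref{gen}) and the boundedness of $m_k$ for $|k|\ge\delta$. If $g_k\ge g_-$, then (\ref{conc}) gives $m_k\le V(\mu_\Lambda)_+/g_-+CV^{1/2}=o(V)$ for $k\ne0$. \done

In cubes we can follow the whole passage from $H^0_\Lambda$ to $H^I_\Lambda$.

\begin{theorem}\label{cubes}
Let $\Lambda$ be a cube of side $L$, $d\ge3$, $\rho>\rho_c$, and $g_k=g=g(V)=o(V)$ for $k\ne0$. Strong equivalence holds if and only if $Vg\to\infty$. In each of the following regimes
\[
\lim_\Lambda\E_\Lambda(h)=\E^I(0;h)\,R(t),\qquad \lim_\Lambda\E_{\Lambda,\can}(h)=\E^I(0;h)\,R_\can(t).
\]
\begin{itemize}
\item[(i)] If $Vg\to\lambda\in[0,\infty)$, let $X$ have density proportional to $e^{-\bar\alpha x-\beta\lambda x^2/2}$ on $(0,\infty)$, with $\bar\alpha$ determined by $\mathsf{E}X=\rt/2d$. Let $\Sigma=\{x\in\mathbb{R}_+^{2d}:\sum_jx_j=\rt\}$. Then
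\[
R(t)=\bigl(\mathsf{E}J_0(2\sqrt{tX})\bigr)^{2d},\qquad
R_\can(t)=\frac{\int_\Sigma e^{-\beta\lambda|x|^2/2}\prod_jJ_0(2\sqrt{tx_j})\,dx}{\int_\Sigma e^{-\beta\lambda|x|^2/2}\,dx}.
\]
\item[(ii)] If $Vg\to\infty$ and $L^2g\to0$, then $R(t)=R_\can(t)=J_0\bigl(\sqrt{2t\rt/d}\,\bigr)^{2d}$.
\item[(iii)] If $L^2g\to\kappa\in(0,\infty)$, put $x_s=(B-4\pi^2s^2)_+/\kappa$ for $s\in\mathbb{Z}^d\setminus\{0\}$, with $B$ determined by $\sum_sx_s=\rt$. Then $R(t)=R_\can(t)=\prod_sJ_0(2\sqrt{tx_s})$.
\item[(iv)] If $L^2g\to\infty$, then $R(t)=R_\can(t)=e^{-t\rt}$.
\end{itemize}
\end{theorem}

\pf Write $k=2\pi s/L$. In (i)--(iii), $L^2g\to\kappa<\infty$, with $\kappa=0$ in (i) and (ii). By (\ref{mean}), $\mu_\Lambda\le4\pi^2/L^2+\rho g$. So along a subsequence $L^2\mu_\Lambda\to B\in[-\infty,4\pi^2+\rho\kappa]$.

For the non-zero modes with $4\pi^2s^2>B$ we have $\varepsilon_k-\mu_\Lambda\ge ck^2$ for large $L$, and hence $m_k\le C/k^2$. Since $V^{-1}\sum_{0<|k|<\delta}k^{-2}\le C\delta^{d-2}$, these modes do not contribute to (\ref{gen}). Thus $D=0$, and $\rt$ is shared among the finitely many modes with $0<4\pi^2s^2\le B$.

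If $\kappa=0$, these are the $2d$ modes with $|s|=1$, and by symmetry each has $r_j=\rt/2d$. In (i) they have $\bar u_j=\beta\lambda$, and $\bar\alpha_j<\infty$ because $r_j>0$. The mean of (\ref{density}) is strictly decreasing in $\bar\alpha_j$, so $\bar\alpha_j=\bar\alpha$. In (ii) they have $\bar u_j=\infty$, so the $X_j$ are constant. In (iii), $Vg\to\infty$, and (\ref{conc}) gives $N_k/V\to x_s$. In each case the limit is independent of the subsequence, and Theorem \ref{limits} gives the stated formulas.

In (iv), suppose that $m_q\ge cV$ for some $q\ne0$ along a subsequence. Since $Vg\to\infty$, (\ref{conc}) gives $\mu_\Lambda\ge cg/2$ for large $V$. By (\ref{mean}), every mode with $0<k^2\le cg/4$ then has $m_k\ge cV/4$. The number of these modes tends to infinity, which contradicts $\sum_km_k=\rho V$. So Theorem \ref{typeIII} applies.

Finally, $Vg\to\infty$ implies equivalence by Corollary \ref{cor}. Otherwise some subsequence is in regime (i). There $S$ is not constant, and Theorem \ref{criterion} shows that equivalence fails. \done

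\begin{corollary}\label{H0}
For $H^0_\Lambda$ in cubes, with $d\ge3$ and $\rho>\rho_c$,
\[
\lim_\Lambda\E_{\Lambda,\can}(h)=\E^I(0;h)\,(2d-1)!\,\frac{J_{2d-1}(2y)}{y^{2d-1}},\qquad y=\sqrt{2d\,t\rt}.
\]
The limiting Kac measure is the Gamma law with shape $2d$ and mean $\rt$, shifted by $\rho_c$. The hypothesis (\ref{hyp}) is false for $H^0_\Lambda$ and for $H^I_\Lambda$.
\end{corollary}

\pf Take $\lambda=0$ in (i). Then $X$ is exponential, which gives the Kac measure. The average of $\prod_jx_j^{l_j}$ over $\Sigma$ is $\rt^{\,l}(2d-1)!\prod_jl_j!/(2d-1+l)!$, where $l=\sum_jl_j$. Expanding the Bessel functions and using the multinomial theorem,
\[
R_\can(t)=\sum_{l\ge0}\frac{(2d-1)!}{(2d-1+l)!}\,\frac{(-y^2)^l}{l!},
\]
which is the stated formula. The coefficient of $(t\rt)^2$ is $d/(2d+1)$ here and $1/2$ in (\ref{main}), whereas in (\ref{hyp}) it is $1/4$. \done

For constant $g$ in three dimensions we can also give the exact size of the difference between the ensembles. The proof is in Appendix \ref{App}.

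\begin{theorem}\label{rate}
Let $\Lambda\subset\mathbb{R}^3$ be a cube, $\rho>\rho_c$, and $g_k=g>0$ for $k\ne0$, with $g$ fixed. Put $\gamma=(15\pi^2g\rt)^{3/5}/(6\pi^2\beta g)$. Then $\sigma^2\sim\gamma V^{7/5}$, and for real-valued $h\in\mathcal{D}$
\[
\lim_\Lambda V^{3/5}\bigl\{\E_\Lambda(h)-\E_{\Lambda,\can}(h)\bigr\}=\frac{\gamma t^2}{2}\,\E^I(0;h)\,e^{-t\rt}.
\]
\end{theorem}

The leading term has the form $\frac12(\sigma/V)^2\,\partial_\rho^2\E$ predicted by the formal expansion of Lebowitz, Percus and Verlet \cite{LPV}, here with an anomalously large variance.

\section{Concluding remarks}\label{S5}

\textbf{5.1} The type of the conventional condensate does matter. By Theorem \ref{typeIII}, a type III condensate is always accompanied by strong equivalence. A type I condensate may or may not be, as regimes (i) and (ii) of Theorem \ref{cubes} show. In cubes, equivalence returns as soon as $g\gg V^{-1}$, while the condensate becomes non-extensive only for $g\gg V^{-2/d}$.

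The hypothesis (\ref{hyp}) was suggested in \cite{BNZ} by the identity
\[
e^{-t\rt}=\int_0^\infty J_0(2\sqrt{tx})\,e^{-x/\rt}\,\frac{dx}{\rt}.
\]
For $H^I_\Lambda$ this decomposition is not the Kac decomposition. The same mixture is already present at fixed particle number, by (\ref{main}).

\medskip\noindent
\textbf{5.2} Canonical states are unchanged when a function of $N$ is added to (\ref{H}). Theorem \ref{typeIII}, with $\varepsilon_0=0$ and all $g_k$ equal, therefore also gives the canonical functional of the Michoel--Verbeure model \cite{MV}. Above the critical density it is $G(0;h)e^{-t\rt}$. In the other direction, Theorem \ref{compare} uses only the monotonicity of the ratios (\ref{ratio}). It remains true when $g_kN_k(N_k-1)/2V$ is replaced by any non-negative convex function of $N_k$ that vanishes at $0$.

\medskip\noindent
\textbf{5.3} We have not determined the optimal rate in the local norm. In the setting of Theorem \ref{rate}, that theorem and (\ref{norm}) give
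\[
c_\Delta V^{-3/5}\le\|\omega_\Lambda-\omega_{\Lambda,\can}\|_\Delta\le C_\Delta V^{-3/10}
\]
for non-empty $\Delta$ and large $V$. Our method also relies on the diagonal form of (\ref{H}), and says nothing about the Bogoliubov model, which motivated \cite{BNZ}.

\appendix
\section{Estimates on occupation numbers}\label{App}

\textbf{A.1} We first prove (\ref{fact})--(\ref{conc}). Recall that if two laws on $\{0,1,\dots\}$ satisfy $p(j+1)/p(j)\le p'(j+1)/p'(j)$ on the support of $p$, then $p$ is stochastically smaller than $p'$.

\begin{lemma}\label{onemode}
Let $X$ have a law $p$ on $\{0,1,\dots\}$ with $p(j+1)/p(j)=e^{-\alpha-uj}$, $u\ge0$, and let $m=\mathsf{E}X$. Then:
\begin{itemize}
\item[(a)] $\mathsf{E}\binom Xl\le m^l$ for $l\ge1$, and $\operatorname{Var}X\le m(m+1)$;
\item[(b)] $um\ge-\alpha$, and $m\le(e^\alpha-1)^{-1}$ if $\alpha>0$;
\item[(c)] $\mathsf{E}|X-(-\alpha)_+/u|^4\le C(1+u^{-1/2})^4$ if $u>0$, with an absolute constant $C$.
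\end{itemize}
\end{lemma}

\pf (a) Given $X\ge i$, the variable $X-i$ is stochastically smaller than $X$. So $T(i)=\mathsf{P}(X\ge i)$ satisfies $T(i+j)\le T(i)T(j)$. Therefore
\[
\mathsf{E}\binom Xl=\sum_{i_1,\dots,i_l\ge1}T(i_1+\dots+i_l)\le m^l.
\]
The case $l=2$ is the variance bound.

(b) We have $\mathsf{E}e^{-\alpha-uX}=1-p(0)\le1$, and Jensen's inequality gives the first bound. The second follows by comparison with the geometric law.

(c) Let $j_0=\lceil(-\alpha)_+/u\rceil$. For $i\ge0$, both $p(j_0+i+1)/p(j_0+i)$ and, when $i<j_0$, $p(j_0-i-1)/p(j_0-i)$ are at most $e^{-ui}$. Given either $X\ge j_0$ or $X\le j_0$, the variable $|X-j_0|$ is thus stochastically smaller than the law proportional to $e^{-ui(i-1)/2}$. That law has fourth moment $O(u^{-2})$ for $u\le1$, by comparison with integrals, and $O(1)$ for $u\ge1$. \done

\noindent
\textbf{A.2} The proof of Theorem \ref{rate} needs a version of (\ref{lip}) that weights the modes differently.

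\begin{lemma}\label{weighted}
Let $\Phi$ be real and bounded, with $|\Phi(\nu+e_k)-\Phi(\nu)|\le c_k$ and $\sup_kc_k<\infty$. Put $\Gamma=\sum_kc_k\sigma_k^2$. Then
\[
|\Cov(\Phi,N)|\le\Gamma,\qquad |\av{\Phi}-\av{\Phi}_{n_\Lambda}|\le\frac{2\Gamma}{\av{|N-\rho V|}}.
\]
\end{lemma}

\pf Let $\phi$ be a non-decreasing function of at most linear growth, and put $\chi=\phi(N)-\phi(n_\Lambda)$ and $Y=N-\rho V$. Then $\chi Y=\chi_+Y_++\chi_-Y_-$. In each product the two factors are monotone functions of $N$ in the same direction, so they are positively correlated. Since $\av{Y_\pm}=\av{|Y|}/2$,
\begin{equation}\label{cheb}
\Cov(\phi(N),N)=\av{\chi Y}\ge\tfrac12\av{|\chi|}\av{|Y|}.
\end{equation}
By Proposition \ref{efron} this applies to both functions $\phi^\pm(n)=\av{\sum_kc_kN_k\pm\Phi}_n$. Their covariances with $N$ are $\Gamma\pm\Cov(\Phi,N)$, and these are therefore non-negative. The second bound follows from (\ref{cheb}) and $\av{\Phi}_n=(\phi^+(n)-\phi^-(n))/2$. \done

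\noindent
\textbf{A.3} \textit{Proof of Theorem \ref{rate}.}

$1^\circ$. \emph{The chemical potential.} Put $\theta=V^{-2/5}$. Since $L^2\theta\to\infty$, Riemann sums give
\[
\sum_{k\ne0}(K\theta-k^2)_+\to\frac{K^{5/2}}{15\pi^2}\qquad(K\ge0).
\]
By (\ref{mean}), $\sum_{k\ne0}(\mu_\Lambda-k^2)_+\le g\rho$, so $\mu_\Lambda\le K\theta$ for some $K>0$. The modes with $k^2>2K\theta$ have $m_k\le C/k^2$ and do not contribute to (\ref{gen}). Each of the other $O(V^{2/5})$ non-zero modes has $m_k=V(\mu_\Lambda-k^2)_+/g+O(V^{1/2})$, by (\ref{conc}). Hence (\ref{gen}) gives $\sum_{k\ne0}(\mu_\Lambda-k^2)_+\to g\rt$, that is,
\[
\mu_\Lambda\sim(15\pi^2g\rt)^{2/5}\,V^{-2/5}.
\]
This agrees with \cite[Appendix A]{BNZ}. In particular $\max_{k\ne0}m_k\le CV^{3/5}$.

$2^\circ$. \emph{Fluctuations.} Fix $\epsilon\in(0,1)$. If $0<k^2\le(1-\epsilon)\mu_\Lambda$, the law of $N_k$ is a discrete Gaussian of width $(V/\beta g)^{1/2}$, truncated at a distance of order at least $\epsilon V^{3/5}$ from its center. So $\sigma_k^2\sim V/\beta g$ uniformly for these modes. The zero mode and the $O(\epsilon V^{2/5})$ modes with $|k^2-\mu_\Lambda|<\epsilon\mu_\Lambda$ have $\sigma_k^2\le CV$. The remaining modes have $m_k\le C_\epsilon/k^2$. By (\ref{fact}) they contribute to $\sigma^2$ at most
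\[
\rho V+C_\epsilon\sum_{k^2>\mu_\Lambda}k^{-4}=O(V^{6/5}).
\]
The ball $k^2\le\mu_\Lambda$ contains asymptotically $V\mu_\Lambda^{3/2}/6\pi^2$ modes. Letting $\epsilon\to0$ gives $\sigma^2\sim\gamma V^{7/5}$.

Next split the modes at $k^2=2\mu_\Lambda$. Outside this ball $m_k\le C/k^2\le CV^{2/5}$, so $\min(1,k^2)\sigma_k^2\le Cm_k$. Inside it $k^2\le CV^{-2/5}$. Therefore
\begin{equation}\label{k2}
\sum_k\min(1,k^2)\,\sigma_k^2\le CV .
\end{equation}
The fourth central moment of $N_k$ is $O(V^2)$ inside the ball, by (\ref{conc}). Outside it is at most $C(m_k+m_k^4)$, by (\ref{fact}). The sum of these moments is thus $O(V^{12/5})=o(\sigma^4)$. With $Z=N/V-\rho$, independence gives the first of the bounds
\begin{equation}\label{Z}
\av{Z^4}\le C\av{Z^2}^2=O(V^{-6/5}),\qquad \av{|N-\rho V|}\ge cV^{7/10},\qquad P(N\ge n_\Lambda)\ge c ,
\end{equation}
and the other two follow from it by H\"older's inequality and $\av{Z}=0$.

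$3^\circ$. \emph{A typical set.} Let
\[
\mathcal{G}=\{\nu:\ |\nu|\le2\rho V,\ \ \nu_k\le V^{13/20}\text{ for all }k\ne0\}.
\]
By (\ref{fact}) and Markov's inequality, $\sum_{k\ne0}P(N_k>V^{13/20})\le C_lV^{2/5-l/20}$ for every $l$. Together with (\ref{Z}) this gives $P(\mathcal{G}^c)=O(V^{-6/5})$. The indicator of $\mathcal{G}^c$ is increasing. By Proposition \ref{efron}, its canonical expectation is at most $P(\mathcal{G}^c)/P(N\ge n_\Lambda)=O(V^{-6/5})$.

$4^\circ$. \emph{Removing the dependence on $N$.} Consider $\widetilde F=F_he^{tZ}$, which is bounded by $e^{t\rho}$ in modulus on $\mathcal{G}$. Adding a particle multiplies $e^{tZ}$ by $e^{\xi_0}$. For real $h$ the function $|\widehat h_k|^2$ is smooth, bounded and even, so $|\xi_k-\xi_0|\le C\min(1,k^2)/V$. By the second inequality in (\ref{lag}),
\[
|e^{\xi_0}\ell_{j+1}(\xi_k)-\ell_j(\xi_k)|\le C\Bigl(\frac{\min(1,k^2)}V+\frac{j+1}{V^2}\Bigr).
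\]
Within $\mathcal{G}$, adding a particle in the mode $k$ therefore changes $\widetilde F$ by at most
\[
c_0=\frac CV,\qquad c_k=\frac CV\bigl(\min(1,k^2)+V^{-7/20}\bigr)\quad(k\ne0).
\]
The set $\mathcal{G}$ is closed under removal of particles. So $\widetilde F$ is $1$-Lipschitz on $\mathcal{G}$ for the metric $\sum_kc_k|\nu_k-\nu_k'|$. Extend it to a $1$-Lipschitz function $\Phi$ of all configurations, with $|\Phi|\le e^{t\rho}$: take $\inf_{\nu'\in\mathcal{G}}\{\widetilde F(\nu')+\sum_kc_k|\nu_k-\nu_k'|\}$ and truncate. By (\ref{k2}) and $2^\circ$,
\[
\Gamma=\sum_kc_k\sigma_k^2=O(V^{1/20}).
\]

$5^\circ$. In the canonical ensemble $|Z|\le1/V$. By $3^\circ$, Lemma \ref{weighted} and (\ref{Z}),
\[
\E_{\Lambda,\can}(h)=\av{\Phi}_{n_\Lambda}+O(V^{-1})=\av{\Phi}+O(V^{-13/20}).
\]
In the grand-canonical ensemble $Z\ge-\rho$. Thus $3^\circ$, Taylor's formula and $\av{|Z|^3}=O(V^{-9/10})$ give
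\[
\E_\Lambda(h)=\av{\Phi e^{-tZ}}+O(V^{-6/5})=\av{\Phi}-t\av{\Phi Z}+\frac{t^2}2\av{\Phi Z^2}+O(V^{-9/10}).
\]
By Lemma \ref{weighted}, $|\av{\Phi Z}|\le\Gamma/V=O(V^{-19/20})$. By (\ref{joint}) and the proof of Theorem \ref{typeIII}, the bounded variable $\Phi$ tends in probability to the constant $\E^I(0;h)e^{-t\rt}$. The Cauchy--Schwarz inequality and (\ref{Z}) then give
\[
\av{\Phi Z^2}=\bigl(\E^I(0;h)e^{-t\rt}+o(1)\bigr)\,\gamma V^{-3/5}.
\]
All other error terms are $o(V^{-3/5})$, and subtracting the two expansions proves the theorem. \done

\end{document}
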